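\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Radial Hamiltonian stationary graphs]{Radial Hamiltonian stationary graphs via a first order equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Chen and Warren on radial solutions of the Hamiltonian stationary equation. In a suitable parameter the phase is an affine function, and the fourth order equation becomes $\dot z=e^{i\theta}\bar z^{\,n-1}$. If the phase is not constant, this parameter ranges over a bounded interval. Rigidity on exterior planar domains follows at once, as does the description of solutions near the origin. In each dimension $n>2$ we write down a solution on $\R^n\setminus\{0\}$ which is not special Lagrangian.
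\end{abstract}
\maketitle

\section{Introduction}

A Lagrangian submanifold of $\mathbb{C}^n$ is Hamiltonian stationary when Hamiltonian deformations leave its volume unchanged to first order. Special Lagrangian submanifolds have this property, since they are minimal. Chen and Warren \cite{CW} studied when the converse holds for gradient graphs of radial functions. The purpose of this note is to derive their results from one first order equation, using only calculus.

Throughout, $n\geq2$ and $u$ is a smooth function on a domain in $\R^n$. Let $g$ be the metric induced on the graph $\Gamma_u=\{x+iDu(x)\}\subset\mathbb{C}^n$. The phase of $\Gamma_u$ is
\[
\theta=\sum_{j=1}^n\arctan\lambda_j\in\Big(-\frac{n\pi}{2},\frac{n\pi}{2}\Big),
\]
where the $\lambda_j$ are the eigenvalues of $D^2u$. The Hamiltonian stationary equation (cf.\ \cite{Oh,SW}) is
\begin{equation}\label{HS}
\Delta_g\theta=0,
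\end{equation}
and the special Lagrangian equation \cite{HL} is
\begin{equation}\label{SL}
\nabla\theta=0.
\end{equation}

We prove the following two results, which are Theorems 1.1 and 1.2 of \cite{CW}.

\begin{thm}\label{one}
Let $a\geq0$. Every radial solution of \eqref{HS} on $\{x\in\R^2:|x|>a\}$ satisfies \eqref{SL}. For each $n>2$ there is a radial solution of \eqref{HS} on all of $\R^n\setminus\{0\}$ with $\nabla\theta\neq0$ at every point. In particular, its restriction to any unbounded domain is not special Lagrangian.
\end{thm}

The two halves of Theorem \ref{one} are Propositions \ref{plane} and \ref{example}. The second theorem concerns the behavior at the origin.

\begin{thm}\label{two}
Let $u=u(r)$ solve \eqref{HS} on $\{x\in\R^n:0<|x|<b\}$, and assume that $u'(r)\to c\in\R$ as $r\to0$.
\begin{enumerate}
\item If $c=0$, then $u$ satisfies \eqref{SL} and $\Gamma_u\cup\{0\}$ is a flat disk.
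\item If $c\neq0$, then $\Gamma_u\cup\{iy:y\in\R^n,\ |y|=|c|\}$ is a half cylinder with the added sphere as its boundary. It is smooth up to the boundary and properly embedded in $\{|x|<b\}\times\R^n$.
\end{enumerate}
\end{thm}

In \cite{CW}, the planar case is proved by a Lewy--Yuan rotation and an energy estimate with cutoff functions, together with a separate argument when $\theta$ tends to $0$ at infinity. Existence for $n>2$ comes from a priori estimates and continuation for an ODE. The case $c=0$ uses an infinite product lemma, a study of the critical points of $u'$, and a calibration argument. None of these steps is needed here. We take a radial harmonic function $t$ on $\Gamma_u$ as the independent variable. If $\theta$ is not constant, then $t$ is bounded because $\theta$ is. But the curve $z=r+iu'$ needs infinite time $t$ to reach the origin, and for $n=2$ it also needs infinite time to reach infinity.

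The ingredients have earlier sources. The description of $SO(n)$-invariant Lagrangians by a plane curve $z$, and the fact that $z^n$ traces a line in the special Lagrangian case, go back to Harvey and Lawson \cite{HL}. The Hamiltonian stationary curves were classified, using arclength, a first integral and a phase portrait, by Anciaux, Castro and Romon \cite[Section 5]{ACR} for $n\geq3$ and by Anciaux and Romon \cite[Section 4.1]{AR} for $n=2$; see also \cite{AC,D}. The idea of choosing the parameter so that the phase becomes affine is taken from Castro, Li and Urbano \cite[Corollary 1]{CLU}, who used it for Legendrian curves in $\mathbb{S}^3$. For constant phase, our equation \eqref{ode} is studied by Haskins and Kapouleas \cite[Section 3]{HK}, who point out that it is linear, with global solutions, when $n=2$. What we add is the observation that, for graphs, the bound on $\theta$ makes Theorems \ref{one} and \ref{two} nearly immediate in this parameter. The proofs below do not rely on any result from these papers.

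Section 2 derives the first order equation. Sections 3 and 4 treat unbounded domains for $n=2$ and $n>2$ respectively, and Section 5 proves Theorem \ref{two}.

\section{The radial equation in first order form}

Let $u=u(r)$ be smooth on $\{a<|x|<b\}$, where $0\leq a<b\leq\infty$, and put
\[
z=r+iu'(r).
\]
Then $\Gamma_u=\{z(r)\xi:a<r<b,\ \xi\in\Sph\}$. Both $z$ and $z'=1+iu''$ lie in the open right half plane, where we take arguments in $(-\pi/2,\pi/2)$. Define a new parameter $t$, up to an additive constant, by
\[
\frac{dt}{dr}=\frac{|z'|}{|z|^{n-1}}.
\]
It increases with $r$ and ranges over an interval $(t_-,t_+)$, possibly unbounded. A dot denotes $d/dt$. Thus $t$ is the increasing parameter characterized by $|\dot z|=|z|^{n-1}$. In particular,
\begin{equation}\label{log}
\Big|\frac{d}{dt}\log|z|\Big|\leq\frac{|\dot z|}{|z|}=|z|^{n-2}.
\end{equation}

The eigenvalues of $D^2u$ are $u''$ and, with multiplicity $n-1$, $u'/r$. Hence
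\begin{equation}\label{phase}
\theta=\arg\dot z+(n-1)\arg z .
\end{equation}
So $\dot z/\bar z^{\,n-1}$ has modulus $1$ and argument $\theta$, that is,
\begin{equation}\label{ode}
\dot z=e^{i\theta}\,\bar z^{\,n-1}.
\end{equation}

\begin{lem}\label{affine}
The function $u$ solves \eqref{HS} if and only if $\theta=\theta_0+Ct$ for real constants $\theta_0$ and $C$. In that case, either $C=0$ and $u$ solves \eqref{SL}, or the interval $(t_-,t_+)$ is bounded.
\end{lem}

\begin{proof}
The map $(t,\xi)\mapsto z(t)\xi$ induces the metric
\begin{equation}\label{metric}
g=|\dot z|^2dt^2+|z|^2g_{\Sph}=|z|^{2n-2}dt^2+|z|^2g_{\Sph}.
\end{equation}
Its volume element is $|z|^{2n-2}\,dt\,d\xi$, and $g^{tt}=|z|^{2-2n}$. Since $\theta$ depends only on $t$, we get $\Delta_g\theta=|z|^{2-2n}\,\ddot\theta$, which proves the first assertion. The second follows from $|\theta|<n\pi/2$.
\end{proof}

\section{Rigidity for $n=2$}

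\begin{prop}\label{plane}
For $n=2$, a radial solution of \eqref{HS} on $\{|x|>a\}$ solves \eqref{SL}.
\end{prop}

\begin{proof}
Otherwise $(t_-,t_+)$ is bounded, by Lemma \ref{affine}. The right side of \eqref{log} equals $1$, so $\log|z|$ is bounded as well. This is impossible, since $|z|\geq r$ and $r$ is unbounded.
\end{proof}

\section{Explicit non special Lagrangian solutions for $n>2$}

For $n>2$ the equation \eqref{ode} is superlinear, and $z$ can reach infinity in finite time.

\begin{prop}\label{example}
Let $m=n-2\geq1$. The formulas
\[
r=\frac{\sin t}{(\cos mt)^{1/m}},\qquad u'(r)=\frac{\cos t}{(\cos mt)^{1/m}},\qquad 0<t<\frac{\pi}{2m},
\]
define a radial solution of \eqref{HS} on $\R^n\setminus\{0\}$ with $\nabla\theta\neq0$ everywhere.
\end{prop}

\begin{proof}
Consider the curve $z=ie^{-it}(\cos mt)^{-1/m}$, whose real and imaginary parts are the two expressions above. Then
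\[
\dot z=(\tan mt-i)\,z=e^{i(m-1)t}(\cos mt)^{-(m+1)/m}.
\]
As $0\leq(m-1)t<\pi/2$, we have $\dot r=\Re\dot z>0$. Also $r\to0$ as $t\to0$, and $r\to\infty$ as $t\to\pi/(2m)$. So $\Im z$ is a smooth function of $r\in(0,\infty)$, and we take $u$ to be a primitive of it.

Since $|\dot z|=|z|^{m+1}=|z|^{n-1}$, the parameter $t$ is the one of Section 2. By \eqref{phase},
\[
\theta=(m-1)t+(m+1)\Big(\frac{\pi}{2}-t\Big)=\frac{(n-1)\pi}{2}-2t .
\]
Thus $u$ solves \eqref{HS} by Lemma \ref{affine}, and $\dot\theta=-2\neq0$.
\end{proof}

\begin{rem}
The curve is an arc of the sinusoidal spiral $\Re\big[(u'+ir)^{n-2}\big]=1$. Up to orientation, it lies on the zero energy level of the system in \cite[Section 5]{ACR}. For $n=3$ it gives the solution $u=r$, found in \cite{ACR,CW}. For $n=4$ it gives $u'=\sqrt{1+r^2}$.
\end{rem}

\section{Behavior at the origin}

\begin{proof}[Proof of Theorem \ref{two}]
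Write $\theta=\theta_0+Ct$ as in Lemma \ref{affine}. By hypothesis, $z\to ic$ as $t\downarrow t_-$. We note that \eqref{ode} gives
\begin{equation}\label{line}
\frac{d}{dt}\big(e^{-i\theta}z^n\big)=n|z|^{2n-2}\qquad\text{when }C=0 .
\end{equation}

(1) Let $c=0$. As $t\downarrow t_-$, the function $\log|z|$ tends to $-\infty$, while its derivative stays bounded by \eqref{log}. Hence $t_-=-\infty$, and Lemma \ref{affine} gives $C=0$. So $u$ solves \eqref{SL}.

Now $e^{-i\theta}z^n$ tends to $0$ as $t\downarrow t_-$, so it is real by \eqref{line}. Therefore $n\arg z\in\theta_0+\pi\mathbb{Z}$, and $\arg z$ is constant by continuity. This means that $u'=\kappa r$ for a constant $\kappa$, and $\Gamma_u\cup\{0\}$ is the flat disk $\{(1+i\kappa)x:|x|<b\}$.

(2) Let $c\neq0$. Then $t_-$ is finite. For $C\neq0$ this is Lemma \ref{affine}. For $C=0$ it holds because, as $t\downarrow t_-$, the function $e^{-i\theta}z^n$ has a finite limit while its derivative \eqref{line} has a nonzero limit.

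Set $z(t_-)=ic$. Then $z$ is continuous on $[t_-,t_+)$, and hence so is the right side of
\[
\dot z=e^{i(\theta_0+Ct)}\bar z^{\,n-1}.
\]
It follows that $z$ is $C^1$ on $[t_-,t_+)$, and by induction that it is smooth there. Consider the smooth map
\[
F:[t_-,t_+)\times\Sph\to\{|x|<b\}\times\R^n,\qquad F(t,\xi)=z(t)\xi .
\]
Its image is $\Gamma_u$ together with the sphere $F(\{t_-\}\times\Sph)=\{iy:|y|=|c|\}$. Since $z$ never vanishes, \eqref{metric} is positive definite up to $t=t_-$, so $F$ is an immersion. Finally, $|\Re F(t,\xi)|=r(t)$, and $r$ is a homeomorphism from $[t_-,t_+)$ onto $[0,b)$. Hence $F$ is proper. It is also injective, because $F(t,\xi)$ determines $t$ and then $\xi=F(t,\xi)/z(t)$. Thus $F$ is a proper smooth embedding.
\end{proof}

\end{document}
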